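\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\CP}[1]{\mathbb{C}P^{#1}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Mod}{{\mathcal M}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\p}{{\mathbf p}}
\newcommand{\End}{{\mathcal E}nd}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{rk}[prop]{Remark}

\title[Singular Hitchin fibers in arbitrary rank and pole order]{Singular Hitchin fibers for Higgs bundles of any rank over $\CP1$ with one irregular singular point of any order}
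\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the singular Hitchin fibers of the moduli spaces of stable Higgs bundles of rank $r$ over $\CP1$ with one pole of order $k+2$, regular leading-order term and generic parabolic weights. The case $r=k=2$ is due to Ivanics, Stipsicz and Szab\'o. For all $r$ and $k$ and every polar part, the spectral curves of each possible genus $h$ form a non-empty family of dimension $h$. Counted with multiplicity, the number of fibers of genus $0$ is constant: it is $r^{r-3}(k(k+1))^{r-1}$ in the untwisted case and a rational Catalan number in the twisted case. Their configuration is governed by the residues and one discriminant. In rank $2$ we determine all singular fibers for every pole order. The proofs use stable maps, a compactness theorem for rational spectral curves, and weighted power sums.
\end{abstract}

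\maketitle

\section{Introduction}

This article is about the Hitchin fibration of moduli spaces of Higgs bundles over $\CP1$ with one irregular singular point. In rank $2$, for a pole of order $4$ with regular leading-order term, the moduli space is an elliptic surface. Ivanics, Stipsicz and Szab\'o \cite[Theorems~1.1 and~1.3]{ISS} found its singular fibers in terms of the polar part. In the untwisted case they are $III$, $II+I_1$, $I_2+I_1$ or $3I_1$, according to the vanishing of a discriminant and of the residue. In the twisted case they are $II$ or $2I_1$. We remove the restrictions on the rank and on the order of the pole.

Fix $r\geq 2$ and $k\geq 1$. Let $z$ be the affine coordinate of $\CP1$, and put $q=\infty$ and $u=1/z$. Near $q$ we write a Higgs field of rank $r$ as $\theta=-A(u)u^{-k-2}\dd u$. We assume that $A(0)$ is regular. This means that its Jordan blocks, of sizes $\nu=(\nu_1,\ldots,\nu_s)$, have distinct eigenvalues $a_1,\ldots,a_s$. The polar part is then determined up to gauge equivalence by
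$$
 \p(u,v)=\det(v-A(u)) \bmod u^{k+2}.
$$
We require $\partial_u\p(0,a_i)\neq0$ whenever $\nu_i\geq2$; in rank $2$ this is the condition $b_{-7}\neq 0$ of \cite{ISS}. All $\nu$ are allowed. The two extreme cases are called \emph{untwisted} and \emph{twisted}:
\begin{align}
 \nu&=(1,\ldots,1), \tag{U}\\
 \nu&=(r). \tag{T}
\end{align}
Each block has a residue $\lambda_i$, and $\sum\lambda_i=0$. We call $\p$ \emph{resonant} if $\sum_{i\in I}\lambda_i=0$ for a non-empty proper subset $I$ of $\{1,\ldots,s\}$.

Let $\Mod_\p$ be the moduli space of stable Higgs bundles with polar part $\p$, generic parabolic weights and parabolic degree $0$; see Section~\ref{sec:prep} for the definitions. It is smooth of dimension $2g$, where
$$
 g=\tfrac12(r-1)(kr-2).
$$
The Hitchin map $H\colon\Mod_\p\to B_\p\cong\C^g$ identifies it with a relative compactified Jacobian of the spectral curves $\Sigma_F$, $F\in B_\p$. The \emph{genus} of $F$ is the sum of the genera of the components of the normalization of $\Sigma_F$. We write $B_\p^h$ for the set of points of genus $h$. Curves of genus $0$, and the fibers over them, are called \emph{totally degenerate}. For $g=1$ these are exactly the singular fibers. The topological Euler characteristic is denoted by $e$.

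\begin{thm}\label{thm:main}
For every $r,k,\nu$ and every polar part $\p$ the following hold.
\begin{enumerate}
\item For $0\leq h\leq g$ the set $B_\p^h$ is non-empty and of pure dimension $h$. For general $\p$, a dense subset of it consists of irreducible nodal curves.
\item There is a reducible spectral curve if and only if $\p$ is resonant.
\item We have $e(H^{-1}(F))>0$ for $F\in B_\p^0$, and $e(H^{-1}(F))=0$ otherwise. The number
$$
 N(k,\nu)=\sum_{F\in B^0_\p}e(H^{-1}(F))
$$
depends only on $k$ and $\nu$.
\item In the cases {\rm (U)} and {\rm (T)}, respectively,
$$
 N(k,\nu)=r^{r-3}\bigl(k(k+1)\bigr)^{r-1},\qquad
 N(k,\nu)=\frac1r\binom{(k+1)r-2}{r-1}.
$$
\end{enumerate}
\end{thm}

For $r=k=2$ these numbers are $3$ and $2$, the numbers of $I_1$ fibers in \cite{ISS}. For $r=3$, $k=2$ they are $36$ and $7$.

The distinction of four cases in \cite{ISS} also persists. Call a totally degenerate curve \emph{ordinary} if
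\begin{itemize}
\item[(a)] all its branches are smooth,
\item[(b)] branches of different components meet with multiplicity at most $1$, and
\item[(c)] no point lies on three components.
\end{itemize}
For $g=1$ this excludes the Kodaira types $II$, $III$ and $IV$. If $\sum_{i\in I}\lambda_i=0$, the blocks in $I$ form a polar part $\p_I$ of rank $r_I=\sum_{i\in I}\nu_i$. We let $n(\p_I)$ be the number of irreducible rational curves in $B_{\p_I}$.

\begin{thm}\label{thm:cases}
Given $k$ and $\nu$, there is a non-zero polynomial $\Delta$ in the parameters of $\p$ such that the totally degenerate spectral curves are:
\begin{enumerate}
\item exactly $N(k,\nu)$ irreducible curves with smooth branches, if $\Delta\neq0$ and $\p$ is not resonant;
\item ordinary curves, at least one of them reducible, if $\Delta\neq 0$ and $\p$ is resonant;
\item fewer than $N(k,\nu)$ irreducible curves, at least one with a singular branch, if $\Delta=0$ and $\p$ is not resonant;
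\item curves of which at least one is reducible and at least one is not ordinary, if $\Delta=0$ and $\p$ is resonant.
\end{enumerate}
The fiber over an ordinary curve with components of degrees $r_1,\ldots,r_c$ over $\CP1$ has Euler characteristic $k^{c-1}r^{c-2}r_1\cdots r_c$. If $\Delta\neq0$, all the numbers $n(\p_I)$ are determined by the recursion
\begin{equation}\label{eq:recursion}
 N(k,\nu)=\sum_{\{I_1,\ldots,I_c\}}k^{c-1}r^{c-2}\prod_{j=1}^c r_{I_j}\,n(\p_{I_j}),
\end{equation}
where the sum is over the partitions of $\{1,\ldots,s\}$ into sets of total residue $0$.
\end{thm}

In rank $2$ we can list all singular fibers. Let $k\geq2$, so that $g=k-1\geq 1$. After completing the square, a spectral curve reads $y^2=P(z)$. The degree of $P$ is $d=2k$ in case (U) and $d=2k-1$ in case (T). Put $m=d-g$. The polar part fixes the leading coefficient of $P$ and the first $m$ power sums $\sigma_1,\ldots,\sigma_m$ of its roots, and the lowest $g$ coefficients are free.

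The \emph{type} of the curve is the partition $\mu=(\mu_1,\ldots,\mu_\ell)$ of $d$ formed by the multiplicities of the roots. Its singularities are then $A_{\mu_i-1}$, and the fiber over it is described in Proposition~\ref{prop:fibers}. Let $B_\p(\mu)$ be the set of curves of type $\mu$, and consider the system
\begin{equation}\label{eq:powersums}
 \mu_1y_1^j+\cdots+\mu_\ell y_\ell^j=\sigma_j\qquad(1\leq j\leq m).
\end{equation}

\begin{thm}\label{thm:rank2}
Let $r=2$ and $k\geq 2$, let $\p$ be any polar part, and let $\mu$ have $\ell$ parts.
\begin{enumerate}
\item If $\ell>m$, then $B_\p(\mu)$ is non-empty, smooth and of pure dimension $\ell-m$. It is irreducible if $\ell\geq m+2$.
\item If $\ell\leq m$, then $B_\p(\mu)$ has a finite number $n_\mu$ of points, and $n_\mu>0$ if and only if \eqref{eq:powersums} has a solution with distinct $y_i$. For $\ell<m$ such polar parts are dense in an irreducible subvariety of codimension $m-\ell$, at whose general point $n_\mu=1$.
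\item If $\ell=m$, then
$$
 |\Aut\mu|\,n_\mu=m!-\sum_{\kappa}n_\kappa\sum_\varphi\prod_{j=1}^l|\varphi^{-1}(j)|!\,.
$$
Here $\Aut\mu$ permutes equal parts, $\kappa=(\kappa_1,\ldots,\kappa_l)$ runs over the partitions of $d$ with $l<m$, and $\varphi$ runs over the maps $\{1,\ldots,m\}\to\{1,\ldots,l\}$ with $\kappa_j=\sum_{\varphi(i)=j}\mu_i$ for all $j$.
\item The hypersurface $\Delta=0$ is irreducible. It is the locus where \eqref{eq:powersums} is solvable for $\mu=(3,2^{k-2},1)$ in case {\rm (U)}, and for $\mu=(3,2^{k-2})$ in case {\rm (T)}.
\end{enumerate}
\end{thm}

For $k=2$ this gives back the lists of \cite{ISS}, see Subsection~\ref{ss:examples}.

\begin{rk}
We do not obtain a closed formula for $N(k,\nu)$ outside the cases {\rm (U)} and {\rm (T)}. Nor do we list all singularity types for $r\geq3$. Every reduced plane curve of degree $r$ is a spectral curve with $k=1$, so such a list would include a classification of the singularities of plane curves of each degree.
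\end{rk}

The paper is organized as follows. Section~\ref{sec:prep} sets up the spectral curves and the moduli spaces. Section~\ref{sec:curves} studies the curves of given genus. Its main point is Proposition~\ref{prop:compact}, which says that totally degenerate curves cannot escape to infinity as the polar part varies. Section~\ref{sec:euler} passes from curves to Hitchin fibers. In Section~\ref{sec:count} we compute $N(k,\nu)$ and prove Theorems~\ref{thm:main} and~\ref{thm:cases}. Theorem~\ref{thm:rank2} is proved in Section~\ref{sec:rank2}.

We close with some comments on earlier work. The results of \cite{ISS} were extended to further surfaces of rank $2$ in \cite{ISS2,ISS3}, and Eper and Szab\'o \cite{ESz} treat surfaces of rank $3$, including $r=3$, $k=1$. All these spaces are two-dimensional. Individual singular fibers in rank $2$ are described in \cite{GO,Ho,Fi}. Our question is which fibers occur for a given polar part, and how often.

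Counting rational curves by Euler characteristics is the idea of Yau--Zaslow \cite{YZ} and Beauville \cite{Be}. Graber, Hu and Zaslow \cite{GHZ} apply it to spectral curves in toric surfaces. The Euler characteristic of a compactified Jacobian was interpreted as a multiplicity in \cite{FGS} for integral curves, and for nodal curves with rational components it is a number of spanning trees, see \cite{MSV}. The value in case (T) is the known multiplicity of the singularity $x^r=y^{kr-1}$ \cite{Be,FGS}, and our computation of it follows the weighted B\'ezout argument of \cite{FGS}. In case (U), the Euler characteristic of the corresponding generic wild character variety is encoded in a generating function of Hausel, Mereb and Wong \cite{HMW}. Our closed form was suggested by comparing that function with the Mari\~no--Vafa formula \cite{MV}; the proof uses neither. Subsection~\ref{ss:dim} adapts standard arguments on Severi varieties \cite{DH,CH}. The equations \eqref{eq:powersums} define the Vandermonde varieties, studied over the reals in \cite{Ar,Ko}.

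\section{Preparatory material}\label{sec:prep}

\subsection{Polar parts and spectral curves}

Let $Y$ be the total space of $K((k+2)q)\cong\cO(k)$. We use the coordinates $(z,w)$ for the point $w\,\dd z$, and the coordinates $(u,v)=(1/z,u^kw)$ near the fiber over $q$. A spectral curve $\Sigma_F\subset Y$ is given by a polynomial
$$
 F(z,w)=w^r+f_1(z)w^{r-1}+\cdots+f_r(z),\qquad \deg f_j\leq jk,
$$
and in the second chart by $G(u,v)=u^{rk}F(1/u,v/u^k)$. The direct image of its structure sheaf on $\CP1$ is $\bigoplus_{j<r}\cO(-jk)$, so it is connected and of arithmetic genus $g$. Two spectral curves of degrees $r_1,r_2$ have intersection number $kr_1r_2$.

Let $\cP$ be the space of polar parts of type $\nu$. A point of $\cP$ consists of distinct numbers $a_1,\ldots,a_s$ and a monic polynomial $\p$ of degree $r$ in $v$ over $\C[u]/(u^{k+2})$, such that
\begin{itemize}
\item $\p(0,v)=\prod(v-a_i)^{\nu_i}$, and $\partial_u\p(0,a_i)\neq0$ if $\nu_i\geq2$;
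\item the coefficient of $u^{k+1}v^{r-1}$ vanishes, as the residue theorem demands.
\end{itemize}
Thus $\cP$ is Zariski open in an affine space, and
\begin{equation}\label{eq:dimP}
 \dim\cP=(k+1)r+s-1 .
\end{equation}
Put $B_\p=\{F: G\equiv\p \bmod u^{k+2}\}$. This is an affine space over the vector space $V$ of polynomials $\sum_{j\geq2}f_jw^{r-j}$ with $\deg f_j\leq(j-1)k-2$, and $\dim V=g$. The $B_\p$ are the fibers of a projection $\cB\cong\cP\times V\to\cP$.

For $F\in\cB$ the curve $\Sigma_F$ is smooth at its points $x_i=(0,a_i)$ over $q$. Every component contains some $x_i$, so $\Sigma_F$ is reduced. Near $x_i$ there is a local coordinate $\tau$ with $\tau^{\nu_i}=u$. Write $v=v_i(\tau)=\sum_j b_{i,j}\tau^j$, that is,
\begin{equation}\label{eq:Puiseux}
 w=\sum_{j\geq0}b_{i,j}\,z^{k-j/\nu_i}.
\end{equation}
Here $b_{i,0}=a_i$, and $b_{i,1}\neq0$ if $\nu_i\geq2$. The residue of $w\,\dd z$ at $x_i$ is $\lambda_i=-\nu_ib_{i,(k+1)\nu_i}$. The \emph{truncated expansion} consists of the terms of \eqref{eq:Puiseux} down to $z^{-1}$ inclusive.

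\begin{lem}\label{lem:coord}
The polar part and the truncated expansions determine each other, up to the choices of $\tau$. All truncated expansions with distinct $a_i$, with $b_{i,1}\neq0$ for $\nu_i\geq2$, and with $\sum\lambda_i=0$ occur. Subject to this one relation, their coefficients are local coordinates on $\cP$.
\end{lem}

\begin{proof}
Let $F,F'\in\cB$ have the same $a_i$. Since $\deg_v(G'-G)<r$, they have the same polar part if and only if $G'|_{\Sigma_F}$ has order at least $(k+2)\nu_i$ at each $x_i$. Up to a unit, this function is $\prod_{\zeta^{\nu_i}=1}(v_i(\tau)-v_i'(\zeta\tau))$. All factors vanish at $x_i$, and at most one has order greater than $1$. So the condition is that one factor has order greater than $(k+1)\nu_i$. This proves the first claim.

Given truncated expansions $v_i$, the product $\prod_{i,\zeta}(v-v_i(\zeta\tau))$ defines a point of $\cP$ with these expansions. This is a locally injective holomorphic map between manifolds of equal dimension, hence a local biholomorphism.
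\end{proof}

\begin{lem}\label{lem:factor}
A monic factor of $F\in B_\p$ belongs to $B_{\p_I}$ for a set $I$ of total residue $0$. Conversely, for a partition of $\{1,\ldots,s\}$ into such sets, multiplication is an injective map $\prod_jB_{\p_{I_j}}\to B_\p$.
\end{lem}

\begin{proof}
The roots of a factor are $O(|z|^k)$, so it defines a spectral curve. Let $I$ be the set of $i$ such that this curve contains $x_i$. Now apply the residue theorem and Lemma~\ref{lem:coord}. The converse also follows from Lemma~\ref{lem:coord}. In rank $1$, the space $B_{\p_I}$ is a point.
\end{proof}

\subsection{Irregular Higgs bundles and compactified Jacobians}

We attach a weight $\alpha_i\in[0,1)$ to the $i$-th block, and we require $\deg\E+\sum\nu_i\alpha_i=0$. The weights are \emph{generic} if $\sum_{i\in I}\nu_i\alpha_i\notin\Z$ for all non-empty proper subsets $I$. As the spectral curve is reduced, a quotient Higgs bundle $\mathcal Q$ corresponds to a factor of $F$, and so to a set $I$. We call $(\E,\theta)$ \emph{stable} if $\deg\mathcal Q+\sum_{i\in I}\nu_i\alpha_i>0$ for all non-trivial quotients. For $r=2$ these are the conventions of \cite{ISS}.

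The next statement is essentially known \cite{BNR,Sch,Ma}. We include a proof because we need the polar part to vary.

\begin{prop}\label{prop:moduli}
For generic weights there is a proper morphism $H\colon\Mod\to\cB$ whose fibers are fine compactified Jacobians of the curves $\Sigma_F$. The composition $\Mod\to\cP$ is smooth of relative dimension $2g$, and its fibers are the spaces $\Mod_\p$.
\end{prop}

\begin{proof}
By \cite{BNR,Sch}, Higgs bundles with characteristic polynomial $F$ are the direct images of torsion-free sheaves $\cS$ of rank $1$ on $\Sigma_F$. Such a sheaf is invertible near the $x_i$. Hence $A(u)$ is conjugate to the companion matrix of $G$, and the polar part is the prescribed one.

Let $\cS_I$ be the maximal torsion-free quotient of $\cS$ on the subcurve corresponding to $I$. Stability reads $\chi(\cS_I)>\sum_{i\in I}\nu_i(1-\alpha_i)$, and equality is impossible. We may therefore perturb the weights to rational ones, with common denominator $n$. The condition is then stability in the sense of Esteves for the polarization $\cO^{n-1}\oplus\cO(-n\sum\nu_i(1-\alpha_i)x_i)$. By \cite[Theorems~A and~B]{Es}, in a projective flat family of reduced connected curves the simple semistable sheaves form a universally closed space of finite type, and the stable ones form a separated space. It is a scheme if sections through the smooth locus meet all components of all fibers, as the $x_i$ do. This gives $\Mod$ and the properness of $H$.

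For smoothness, let
$$
 \cT=\End(\E)\otimes K+[\theta,\End(\E)]\subset\End(\E)\otimes K((k+2)q).
$$
Since $A(0)$ is regular, $\cT$ is the sheaf of first-order variations of $\theta$ that preserve $\p$. Consider a small extension of Artin rings, together with a lift of $\p$. The bundle $\E$ lifts. The field $\theta$ lifts on $\C$, and by the companion form it lifts near $q$ with the required polar part. The obstruction to gluing lies in the cokernel of
$$
 [\theta,\cdot\,]\colon H^1(\End(\E))\to H^1(\cT).
$$
By Serre duality this cokernel is dual to the space of endomorphisms commuting with $\theta$, which is $\C$ by stability. So the trace identifies the cokernel with $H^1(K)$. The trace of the obstruction is the residue of $\tr\theta$ prescribed by the lift of $\p$, and this is $0$. Hence $\Mod\to\cP$ is smooth. Its relative dimension is
$$
 2+\chi(\cT)-\chi(\End(\E))=2-2r^2+(k+2)(r^2-r)=2g. \qedhere
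$$
\end{proof}

\section{Spectral curves of given genus}\label{sec:curves}

\subsection{Dimension estimates}\label{ss:dim}

Recall that the genus can only drop under specialization in a flat family of reduced curves. A tangent vector to $\cB$ at $F$ is a polynomial $\dot F$ of degree less than $r$ in $w$. It defines the meromorphic form
$$
 \omega_{\dot F}=\frac{\dot F\,\dd z}{F_w}=-\frac{\dot G\,\dd u}{u^{k+2}G_v}
$$
on the normalization $C$ of $\Sigma_F$, and the map $\dot F\mapsto\omega_{\dot F}$ is injective. The form $\dd u/G_v$ is regular at $x_i$, and $\dot G(0,v)$ is divisible by $(v-a_i)^{\nu_i-1}$. Therefore the poles of $\omega_{\dot F}$ over $q$ are bounded by
$$
 D'=\sum_i\bigl((k+1)\nu_i+1\bigr)x_i .
$$
If $\dot F\in V$, there are no poles over $q$.

\begin{lem}\label{lem:tangent}
Let $F$ be a general point of an irreducible subvariety $\cW\subset\cB$, and let $\dot F\in T_F\cW$. Then $\omega_{\dot F}$ is regular away from the $x_i$. For each singular point of $\Sigma_F$ there are constants $\alpha,\beta$ such that $\omega_{\dot F}=\alpha\,\dd w-\beta\,\dd z$ at all its preimages in $C$.
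\end{lem}

\begin{proof}
By generic smoothness, near $F$ the curves of $\cW$ have a simultaneous normalization, in which the singular points and their preimages form sections. Differentiating the identity $F(z,w)=0$ in a local trivialization of this family gives $\dot F=-F_z\dot z-F_w\dot w$. Hence $\omega_{\dot F}=\dot z\,\dd w-\dot w\,\dd z$. Choose the trivializations so that the sections are constant. Then at each preimage of a singular point, $(\dot z,\dot w)$ is the velocity of that point.
\end{proof}

\begin{prop}\label{prop:dim}
The set $B_\p^h$ is empty or of pure dimension $h$. For general $\p$, irreducible nodal curves are dense in it. In $\cB$, the locus of irreducible curves of genus $h$ has codimension at most $g-h$ at each of its points.
\end{prop}

\begin{proof}
Let $\cW$ be a component of $B_\p^h$. Lemma~\ref{lem:tangent} embeds its general tangent space in $H^0(C,K_C)$, so $\dim\cW\leq h$.

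In the semiuniversal deformation of a reduced plane curve singularity, the $\delta$-constant locus has codimension $\delta$ \cite{DH}. The $\delta$-invariants of an irreducible curve of genus $h$ add up to $g-h$, and irreducibility is an open condition. So near such a curve the locus of genus $h$ has codimension at most $g-h$, both in $\cB$ and in $B_\p$. For a reducible curve we apply this to each factor and use Lemma~\ref{lem:factor}. Thus $B_\p^h$ has dimension at least $h$ at each of its points.

A general $\p$ is not resonant, so its spectral curves are irreducible. If the second claim failed, there would be an irreducible $\cW\subset\cB$ of dimension $\dim\cP+h$ consisting of irreducible non-nodal curves of genus $h$. By \eqref{eq:dimP}, this dimension equals $h^0(K_C(D'))$. Hence every section of $K_C(D')$ is of the form described in Lemma~\ref{lem:tangent}. As $\deg D'\geq5$, these sections take arbitrary values at any three points. But the lemma makes them vanish at a singular branch. It also imposes a linear relation on their values at two tangent branches, and at three branches through one point. So the general curve of $\cW$ is nodal, a contradiction.
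\end{proof}

\subsection{A compactness result}

We need the following rigidity statement.

\begin{lem}\label{lem:rigid}
Let $\beta\geq0$ be rational. Let $Z,W$ be meromorphic functions on a connected compact Riemann surface, with $Z$ non-constant and $W\dd Z$ exact. Assume that $W$ is regular where $Z\neq0,\infty$, that $ZW$ is regular where $Z=0$, and that near each pole of $Z$
$$
 W=\gamma Z^\beta+O(1/Z)
$$
for some constant $\gamma$ and some determination of $Z^\beta$. Then $W=\gamma Z^\beta$ near each pole.
\end{lem}

\begin{proof}
The form $\eta=\beta W\dd Z-Z\dd W=(\beta+1)W\dd Z-\dd(ZW)$ is exact. The term $\gamma Z^\beta$ does not contribute to it, so its poles are at most simple. Hence $\eta=0$, and $W/Z^\beta$ is locally constant.
\end{proof}

\begin{prop}\label{prop:compact}
Let $F_n\in\cB$ be totally degenerate, and assume that their polar parts converge in $\cP$. Then $(F_n)$ has a convergent subsequence.
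\end{prop}

\begin{proof}
We pass to subsequences without further mention. Let $\Pi_{n,i}(z)$ be the set of values at $z$ of the $i$-th truncated expansion of $F_n$, and let $\Pi_n(z)=\bigcup_i\Pi_{n,i}(z)$. By Lemma~\ref{lem:coord} we may assume that the coefficients of these expansions converge. Set
\begin{equation}\label{eq:Mn}
 M_n=\max\bigl\{|z|\operatorname{dist}(w,\Pi_n(z)) : |z|\geq1,\ F_n(z,w)=0\bigr\}.
\end{equation}
The maximum exists because the function tends to $0$ as $z\to\infty$. If $M_n$ is bounded, the roots of $F_n$ are bounded on $|z|=1$. Then the coefficients of $F_n$ are bounded, and we are done.

Assume that $M_n\to\infty$. Let the maximum be attained at $(z_n,w_n)$, and let the point of $\Pi_n(z_n)$ nearest to $w_n$ belong to the $i$-th block. Put
$$
 R_n=|z_n|,\qquad \varepsilon_n=M_n/R_n,\qquad Z=z/R_n .
$$
We may assume that $i$ is fixed, that $R_n$ converges in $[1,\infty]$, and that $z_n/R_n\to Z_0$. We distinguish three cases by the size of $\varepsilon_n$.

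\emph{Case 1: $R_n^k/\varepsilon_n\to t<\infty$.} Put $W=w/\varepsilon_n$ and $\beta=k$. Either $R_n$ or $\varepsilon_n$ tends to infinity, so the lower terms of the truncated expansions disappear in the limit. Thus $\Pi_n/\varepsilon_n$ converges to $\Pi(Z)=\{ta_jZ^k\}_j$. The roots $W$ are bounded on $|Z|=1$. Hence the polynomials $\varepsilon_n^{-r}F_n(R_nZ,\varepsilon_nW)$ converge to a polynomial $F_\infty(Z,W)$, monic in $W$. By \eqref{eq:Mn}, for $|Z|\geq1$ all its roots lie within $1/|Z|$ of $\Pi(Z)$.

In the remaining cases $R_n^k/\varepsilon_n\to\infty$, which forces $R_n\to\infty$. Put $\beta=k-1/\nu_i$. Fix $\varrho>0$, and let $|z|\geq\varrho R_n$ with $n$ large. The sets $\Pi_{n,j}(z)$ are at mutual distance at least a constant times $|z|^k$, whereas $M_n/|z|\leq\varepsilon_n/\varrho$. By continuity from $z=\infty$, exactly $\nu_i$ roots of $F_n$ lie within $M_n/|z|$ of $\Pi_{n,i}(z)$. Their symmetric functions are holomorphic in $z$. From now on we consider only these roots in Cases 2 and~3.

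\emph{Case 2: $R_n^k/\varepsilon_n\to\infty$ and $R_n^\beta/\varepsilon_n\to t<\infty$.} Put $W=(w-a_{n,i}z^k)/\varepsilon_n$, where $a_{n,i}$ is the $i$-th eigenvalue for $F_n$. In these coordinates $\Pi_{n,i}$ converges to the set $\Pi(Z)$ of values of $tb_{i,1}Z^\beta$. The $\nu_i$ roots are locally bounded on $\C^\times$. So the monic polynomials having these roots converge to some $F_\infty(Z,W)$ with coefficients holomorphic on $\C^\times$. For every $Z\neq0$ its roots lie within $1/|Z|$ of $\Pi(Z)$. In particular, the coefficients are Laurent polynomials.

\emph{Case 3: $R_n^\beta/\varepsilon_n\to\infty$.} Recall that $b_{i,1}\neq 0$ if $\nu_i\geq2$. For $|z|>R_n/2$ the $\nu_i$ points of $\Pi_{n,i}(z)$ are therefore at mutual distance at least a constant times $|z|^\beta$. So each of them is within $M_n/|z|$ of exactly one root. The difference, multiplied by $z$, is a holomorphic function of $z^{1/\nu_i}$ that vanishes at infinity. Its modulus attains the maximum $M_n$ at an interior point. This is impossible.

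In Cases 1 and 2 the algebraic curve $F_\infty=0$ has a point $(Z_0,W_0)$ with
\begin{equation}\label{eq:far}
 \operatorname{dist}(W_0,\Pi(Z_0))=1.
\end{equation}
Let $C$ be the smooth compact model of a component through this point. We claim that $W\dd Z$ is exact on $C$.

The zeros of the discriminants of the $F_n$ are bounded in number, so we may assume that they converge on the $Z$-sphere. Consider the finite set consisting of their limits, of $0$ and $\infty$, and of the points over which the reduced curve $F_\infty=0$ is not \'etale. Let $U$ be the complement of small disjoint closed discs around these points. For large $n$, the roots under consideration form an unramified covering of $U$ of fixed degree. There are finitely many such coverings, so we may identify them all with one covering $U'$. The coordinate $W$ gives uniformly bounded holomorphic functions $W_n$ on $U'$, which converge to some $W_\infty$. The pair $(Z,W_\infty)$ maps a component $U''$ of $U'$ onto $C_U=Z^{-1}(U)\subset C$ as a finite covering.

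For large $n$ the surface $U''$ embeds in a component of the normalization of $\Sigma_{F_n}$, and this component is a sphere. By the residue theorem, every simple closed curve in $U''$ satisfies
$$
 \Bigl|\oint W_n\dd Z\Bigr|=\frac1{M_n}\Bigl|\oint w\,\dd z\Bigr|\leq\frac{2\pi}{M_n}\sum_j|\lambda_{n,j}|\longrightarrow0 ,
$$
where $\lambda_{n,j}$ are the residues of $F_n$. Such curves generate $H_1(U'',\Q)$, which surjects onto $H_1(C_U,\Q)$. Moreover $C_U$ is homotopy equivalent to the complement in $C$ of a finite set containing the poles of $W\dd Z$. This proves the claim.

Distinct points of $\Pi(Z)$ are at distance at least a constant times $|Z|^\beta$. So near each pole of $Z$ on $C$, the function $W$ stays within $1/|Z|$ of one branch of $\Pi$. By Lemma~\ref{lem:rigid} it equals that branch. Analytic continuation gives $W_0\in\Pi(Z_0)$, contradicting \eqref{eq:far}.
\end{proof}

\subsection{Stable maps}

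Let $X$ be the space of tuples $(C,x_1,\ldots,x_s,z,w)$ of the following kind.
\begin{itemize}
\item $C$ is a connected nodal curve of arithmetic genus $0$, and the $x_i$ are distinct smooth points. Every component containing no $x_i$ has at least three nodes.
\item $z$ is a meromorphic function with polar divisor $D=\sum\nu_ix_i$, and $w\in H^0(C,\cO(kD))$.
\item The map $f=(z,w)\colon C\to Y$ is an immersion at each $x_i$, and the points $f(x_i)$ are distinct.
\end{itemize}
These tuples have no automorphisms, and they exist because the principal parts of $w$ can be prescribed freely. The bundles $\cO(D)$ and $\cO(kD)$ have no $H^1$. So $X$ is open in a vector bundle of rank $(r+1)+(kr+1)$ over the stack of $s$-pointed nodal curves of genus $0$. That stack is smooth and irreducible of dimension $s-3$. Hence $X$ is smooth and irreducible, $\dim X=\dim\cP$, and the locus where $C$ has $j$ nodes has codimension $j$.

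Taking the image cycle defines a map $\rho\colon X\to\cB$. Conversely, consider a stable map of genus $0$ with image cycle $\Sigma_F$, where $F\in\cB$. Its non-contracted components are the normalizations of the components of $\Sigma_F$. A maximal connected contracted subcurve meets at least three of them, so it lies over a singular point. The map is thus an isomorphism near the $x_i$, and it belongs to $X$. Since spaces of stable maps to a projective surface are proper, $\rho$ is proper.

The image of $\rho$ is the set $\cZ_0$ of all totally degenerate curves. Indeed, the normalized components of such a curve can be glued along a tree, inserting contracted components where gluing points coincide. The map $\rho$ is bijective over the irreducible curves. Let $\Phi\colon X\to\cP$ be the composition of $\rho$ with the projection.

\begin{prop}\label{prop:finite}
The variety $\cZ_0$ is irreducible, and $\cZ_0\to\cP$ is finite and surjective. The map $\Phi$ is proper and has the same degree. Moreover $B_\p^h\neq\emptyset$ for all $\p$ and $0\leq h\leq g$.
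\end{prop}

\begin{proof}
By the above, $\cZ_0$ is closed, irreducible and birational to $X$. The map $\cZ_0\to\cP$ is proper by Proposition~\ref{prop:compact}, and it has finite fibers by Proposition~\ref{prop:dim}. It is surjective since the dimensions agree. The claim on $\Phi$ follows.

Let $\cZ_h\subset\cB$ be the closure of the set of irreducible curves of genus $h$. A general $F\in\cZ_0$ is irreducible with $g$ nodes. If $\dot F\in V$ vanishes at all nodes, then $\omega_{\dot F}$ is a holomorphic form on $\CP1$, so $\dot F=0$. Thus evaluation at the nodes is an isomorphism $V\to\C^g$, and the nodes can be smoothed independently. It follows that $\cZ_0\subset\cZ_h$.

Consequently $\cZ_h$ meets every $B_\p$. By Proposition~\ref{prop:dim} the intersection has dimension at least $h$. Its points have genus at most $h$, and those of smaller genus form a set of smaller dimension. So it contains a point of genus $h$.
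\end{proof}

\subsection{The discriminant}

\begin{prop}\label{prop:etale}
The map $\Phi$ is \'etale at all points of $\rho^{-1}(F)$ if and only if $\Sigma_F$ is ordinary. In this case $\rho^{-1}(F)$ has $k^{c-1}r^{c-2}r_1\cdots r_c$ points, where $r_1,\ldots,r_c$ are the degrees of the components. The set of critical values of $\Phi$ is the zero set of a non-zero polynomial $\Delta$.
\end{prop}

\begin{proof}
Let $\Sigma_F$ be ordinary and $f\in\rho^{-1}(F)$. By (c) no component is contracted, and by (a) and (b) the map $f$ is a local embedding. Its first-order deformations are therefore the sections of the normal bundle
$$
 N_f=\omega_C\otimes f^*\omega_Y^{-1}=\omega_C((k+2)D).
$$
Near $x_i$ such a section is given by $\dot G$. So the kernel of $\dd\Phi$ consists of sections vanishing on $(k+2)D$. It is contained in $H^0(\omega_C)=0$, and $\Phi$ is \'etale at $f$.

The points of $\rho^{-1}(F)$ are the spanning trees of the following graph. Its vertices are the components of $\Sigma_F$, and its edges are the pairs of intersecting branches on different components. There are $kr_ir_j$ edges between the vertices $i$ and $j$. The weighted Cayley formula $\sum_T\prod_ir_i^{\deg_T(i)}=r_1\cdots r_c\,r^{c-2}$ gives the stated number.

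Conversely, assume that $\Phi$ is \'etale along $\rho^{-1}(F)$. Then this fiber is finite. Translate the components of $\Sigma_F$ in the $(z,w)$-plane by general vectors tending to $0$. We get a sequence $F_n\to F$ in $\cZ_0$ whose components meet transversally, at smooth points, and at most two at a time. Again the points of $\rho^{-1}(F_n)$ are spanning trees.

If (b) fails for $F$, two edges of the graph of $F_n$ tend to the same pair of branches. If (c) fails, three edges forming a triangle tend to the pairs taken from three branches through one point. Choose a spanning tree containing all but one of these edges. Exchanging one of them for the remaining edge gives a second tree. The limits of the two sequences of stable maps glue together the same sets of branches. They can differ only in the moduli of the contracted subcurves, and these moduli form a product of connected spaces $\overline M_{0,j}$. As $\rho^{-1}(F)$ is finite, the limits coincide. So $\Phi$ is not injective near this limit, a contradiction. Hence (b) and (c) hold.

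Suppose that a branch is singular. By (b), for any $f\in\rho^{-1}(F)$ it corresponds to a smooth point $x\in C$. The cokernel of $\dd f$ has non-zero torsion at $x$. A torsion section gives a non-zero first-order deformation of $f$ that is trivial away from $x$. It lies in the kernel of $\dd\rho$, again a contradiction. So (a) holds.

Finally, the critical locus of $\Phi$ is a divisor, possibly empty. The map $\Phi$ has finite fibers outside the locus of maps with a contracted component, and that locus has codimension at least $3$. As $\Phi$ is proper, each component of the critical locus maps onto a hypersurface. Since $\cP$ is open in an affine space, their union is defined by one polynomial.
\end{proof}

\section{Euler characteristics of the Hitchin fibers}\label{sec:euler}

Let $\cP^\circ\subset\cP$ be a dense Zariski open set over which $\Phi$ is \'etale and all totally degenerate curves are irreducible and nodal. For $F\in B_\p^0$, let $\operatorname{mult}(F)$ be the local degree of the finite map $\cZ_0\to\cP$ at $F$. It is the number of points of $\cZ_0$ close to $F$ over a point of $\cP^\circ$ close to $\p$. By Proposition~\ref{prop:finite},
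\begin{equation}\label{eq:mult}
 \operatorname{mult}(F)\geq1,\qquad\sum_{F\in B_\p^0}\operatorname{mult}(F)=\deg\Phi .
\end{equation}

\begin{prop}\label{prop:euler}
We have $e(H^{-1}(F))=\operatorname{mult}(F)$ if $F$ is totally degenerate, and $e(H^{-1}(F))=0$ otherwise.
\end{prop}

\begin{proof}
The second claim is proved by the argument of \cite{Be}. The group $\Pic^0(\Sigma_F)$ of line bundles of multidegree $0$ acts on $H^{-1}(F)$. It surjects onto the Jacobian of the normalization, with divisible kernel. If the genus is positive, then for every prime $n$ it contains an element of order $n$ whose pull-back to the normalization is non-trivial. This element fixes no sheaf, as one sees by pulling back the sheaf and dividing by torsion. So every prime divides $e(H^{-1}(F))$.

Now let $F\in B^0_\p$. Choose a holomorphic arc $\p(t)$ with $\p(0)=\p$ and $\p(t)\in\cP^\circ$ for $t\neq0$, and restrict $\Mod$ to it. By Proposition~\ref{prop:moduli} the function $t$ is a submersion on this restriction, so the constant sheaf has no vanishing cycles. Vanishing cycles commute with proper direct images, so $RH_*\Q$ has none either. At the point $F$ this says that
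$$
 H^*(H^{-1}(F),\Q)\cong H^*\bigl(H^{-1}(\{\p(t)\}\times U),\Q\bigr),
$$
where $U\subset V$ is a small ball around $F$ and $t\neq 0$ is small compared with its radius. We compute the Euler characteristic of the right-hand side fiber by fiber. Only the $\operatorname{mult}(F)$ totally degenerate curves in the ball contribute. Each is an irreducible nodal rational curve, whose compactified Jacobian has Euler characteristic $1$ \cite{Be}.
\end{proof}

\section{The number of totally degenerate fibers}\label{sec:count}

By \eqref{eq:mult} and Proposition~\ref{prop:euler}, $N(k,\nu)=\deg\Phi$. Suppose that $\Phi$ is transverse to a connected smooth subvariety $\cP'\subset\cP$, and let $X'=\Phi^{-1}(\cP')$. A regular value of $X'\to\cP'$ is then a regular value of $\Phi$, so the two proper maps have the same degree. We will choose $\cP'$ with a $\C^\times$-action and use the following lemma.

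\begin{lem}\label{lem:degree}
Let $X'$ be irreducible of dimension $n$, with a $\C^\times$-action. Let $\psi\colon X'\to\C^n$ be a proper surjective equivariant morphism, where $\C^n$ has positive weights $d_1,\ldots,d_n$. Then $\deg\psi/(d_1\cdots d_n)$ depends only on $X'$ and the action.
\end{lem}

\begin{proof}
By properness, $H^0(X',\cO)$ is a finite graded module over the polynomial ring, of rank $\deg\psi$. As $t\to1$, its Hilbert series is therefore asymptotic to $\deg\psi\,(d_1\cdots d_n)^{-1}(1-t)^{-n}$.
\end{proof}

\subsection{The untwisted case}

Fix distinct $a_1,\ldots,a_r$. Let $\cP'\cong\C^{2r-2}$ consist of the polar parts with expansions
$$
 w=a_iz^k+e_i-\lambda_iz^{-1}+O(z^{-2}),\qquad\sum e_i=\sum\lambda_i=0 .
$$
For given $(C,x_i,z)$, a section $w$ of $\cO(kD)$ is freely and uniquely specified by the coefficients of the positive powers of $z$ at the $x_i$, together with the sum of the constant terms. Hence $\Phi$ is transverse to $\cP'$, and $X'$ is the space of the tuples $(C,x_i,z)$. These are the stable maps $z\colon C\to\CP1$ of genus $0$ and degree $r$ that are \'etale over $q$, with the fiber over $q$ labelled. This space is irreducible for the same reason as $X$.

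The action $(z,w)\mapsto(tz,t^kw)$ preserves $X'$. It gives $e_i$ the weight $k$ and $\lambda_i$ the weight $k+1$.

There is a second equivariant map on $X'$. By \cite{FP}, the branch divisor extends to a morphism from the proper space of stable maps to $\operatorname{Sym}^{2r-2}\CP1$. The divisor avoids $q$ exactly when the map is \'etale over $q$. So we get a proper map
$$
 X'\to\operatorname{Sym}^{2r-2}\C=\C^{2r-2},
$$
with weights $1,2,\ldots,2r-2$. Its degree is the number of $(2r-2)$-tuples of transpositions that generate $S_r$ and have product $1$. By Hurwitz's formula, see \cite{GJ}, this number is $(2r-2)!\,r^{r-3}$. Lemma~\ref{lem:degree} now yields
\begin{equation}\label{eq:U}
 \frac{\deg\Phi}{k^{r-1}(k+1)^{r-1}}=r^{r-3}.
\end{equation}

\subsection{The twisted case}

Put $b=kr-1$ and $\xi^r=z$. Let $\cP'\cong\C^{r-1}$ consist of the polar parts with expansion
$$
 w=\xi^b+e_1\xi^{-1}+\cdots+e_{r-1}\xi^{-(r-1)}+O(\xi^{-r-1}).
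$$
Since $b$ is prime to $r$, the leading coefficient singles out the root $\xi$. Here $C=\CP1$. Varying $w$ with $z$ fixed changes the coefficients of the non-negative powers of $\xi$ freely, so $\Phi$ is transverse to $\cP'$.

For a point of $X'$ there is a unique affine coordinate $x$ on $C$ with $x=\xi+O(1/\xi)$. Then
$$
 z=x^r+z_2x^{r-2}+\cdots+z_r,
$$
and $w$ is the polynomial part of $\xi^b$ as a series in $x$. Thus $X'\cong\C^{r-1}$. The action $(z,w)\mapsto(t^rz,t^bw)$ gives $z_j$ the weight $j$ and $e_j$ the weight $b+j$. Comparing $\Phi$ with the identity of $X'$ by Lemma~\ref{lem:degree}, we find
\begin{equation}\label{eq:T}
 \deg\Phi=\frac{(b+1)\cdots(b+r-1)}{r!}=\frac1r\binom{(k+1)r-2}{r-1}.
\end{equation}

\subsection{The proofs of Theorems~\ref{thm:main} and~\ref{thm:cases}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:dim} and~\ref{prop:finite}, and part (2) from Lemma~\ref{lem:factor}. Part (3) is Proposition~\ref{prop:euler} together with \eqref{eq:mult}. Part (4) is \eqref{eq:U} and \eqref{eq:T}.
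\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
Take $\Delta$ from Proposition~\ref{prop:etale}. Then $\Delta(\p)\neq0$ if and only if all curves of $B_\p^0$ are ordinary. Every $B^0_{\p_I}$ is non-empty, so by Lemma~\ref{lem:factor} the set $B^0_\p$ contains a reducible curve if and only if $\p$ is resonant. This proves (2) and (4).

For an ordinary curve, $\Phi$ is \'etale along $\rho^{-1}(F)$. Hence $\operatorname{mult}(F)$ is the number of points of this fiber. Propositions~\ref{prop:etale} and~\ref{prop:euler} give the stated Euler characteristic. Together with \eqref{eq:mult}, this proves (1) and \eqref{eq:recursion}. In case (3), the fiber $\Phi^{-1}(\p)$ is in bijection with $B_\p^0$. It contains a critical point, where the local degree is at least $2$. So it has fewer than $N(k,\nu)$ points.

Suppose that $\Delta(\p)\neq0$. Then all curves of each $B^0_{\p_I}$ are ordinary, because they are subcurves of curves of $B_\p^0$. So \eqref{eq:recursion} holds for every $\p_I$ as well. Its term with $c=1$ is $n(\p_I)$, which is thus determined by induction on $|I|$.
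\end{proof}

\section{The case of rank 2}\label{sec:rank2}

Write $F=(w+f_1/2)^2-P(z)$. The polar part fixes $f_1$, and it fixes $P$ up to a polynomial of degree at most $k-2=g-1$. By Newton's identities this amounts to the description given in the introduction. The power sums $\sigma_1,\ldots,\sigma_m$ vary freely and independently of $f_1$ and of the leading coefficient of $P$.

\subsection{The fiber over a curve of given type}

For completeness we recall the structure of the fibers, compare \cite{GO,Ho,Fi}. For a monic polynomial $R$ with $R^2\mid P$, let $\Sigma^R$ be the partial normalization $y^2=P/R^2$ of $\Sigma_F$.

\begin{prop}\label{prop:fibers}
The fiber $H^{-1}(F)$ is stratified by torsors under the groups $\Pic^0(\Sigma^R)$. For each $R$ there is one stratum if some $\mu_i$ is odd, and there are $k-\deg R$ strata if all $\mu_i$ are even.
\end{prop}

\begin{proof}
Let $R$ define the zero divisor of the trace-free part of $\theta$. After division by $R$ this part is regular everywhere. So the spectral sheaf is the direct image of a unique line bundle on $\Sigma^R$, whose degree is fixed by $\deg\E$. If some $\mu_i$ is odd, the curve is irreducible and stability is automatic. Otherwise $\deg\E=-1$, and $\Sigma^R$ consists of two smooth rational curves with intersection number $j=k-\deg R$. The bidegree of the line bundle satisfies $\delta_1+\delta_2=j-1$. Stability reads $\delta_i+\alpha_i>0$, that is, $\delta_1,\delta_2\geq0$. There are $j$ solutions.
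\end{proof}

\subsection{Weighted power sums}

Let $Y_\mu\subset\C^\ell$ be the scheme defined by \eqref{eq:powersums}, and let $Y_\mu^\circ$ be the part where the $y_i$ are distinct. The map $y\mapsto\prod(z-y_i)^{\mu_i}$ is an immersion where the $y_i$ are distinct. It identifies $B_\p(\mu)$ with the quotient of $Y^\circ_\mu$ by the free action of $\Aut\mu$. The Vandermonde determinant and the positivity of the $\mu_i$ give two facts.
\begin{itemize}
\item[(V1)] The Jacobian matrix of \eqref{eq:powersums} has rank $m$ wherever the $y_i$ take at least $m$ values.
\item[(V2)] If $y\neq0$ and $\sum_i\mu_iy_i^j=0$ for $1\leq j\leq n$, then the $y_i$ take more than $n$ non-zero values.
\end{itemize}
By (V2), the first $\ell$ weighted power sums define a finite map $\C^\ell\to\C^\ell$ of degree $\ell!$. In particular $Y_\mu$ is finite for $\ell\leq m$, and it has length $m!$ for $\ell=m$.

\begin{lem}\label{lem:length}
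Let $\ell=m$. Suppose that the coordinates of a point of $Y_\mu$ take the distinct values $t_1,\ldots,t_l$, and that $t_j$ occurs $m_j$ times. Then $Y_\mu$ has length $m_1!\cdots m_l!$ at this point.
\end{lem}

\begin{proof}
The equations say that $\sum_i\mu_i\phi(y_i)$ has a prescribed value for every polynomial $\phi$ of degree at most $m$. By Hermite interpolation, these polynomials have a basis $\phi_{j,n}$ modulo constants, where $1\leq n\leq m_j$, such that
$$
 \phi_{j,n}'\equiv n(z-t_j)^{n-1}\bmod(z-t_j)^{m_j},\qquad
 \phi_{j,n}'\equiv0\bmod(z-t_{j'})^{m_{j'}}\quad(j'\neq j).
$$
For the indices $i$ of the $j$-th group, give the local coordinate $y_i-t_j$ the weight $1/m_j$. The equation belonging to $\phi_{j,n}$ then has the initial form $\sum\mu_i(y_i-t_j)^n$, summed over the $j$-th group. Indeed, this form has weight $n/m_j\leq1$, and all other terms have weight greater than $1$. By (V2) the initial forms have an isolated common zero, of multiplicity $\prod m_j!$. A semi-quasihomogeneous map has the same multiplicity as its initial part \cite[\S12]{AGV}.
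\end{proof}

\subsection{The proof of Theorem~\ref{thm:rank2}}

\begin{proof}[Proof of Theorem~\ref{thm:rank2}]
(1) Let $\ell>m$, and let $\overline Y_\mu\subset\CP{\ell}$ be defined by the homogenized equations. Each of its components has dimension at least $\ell-m$. By (V1) and (V2), it is smooth of this dimension along the hyperplane at infinity, and it meets that hyperplane transversally. By (V1) it is also smooth of this dimension at the affine points with at least $m$ distinct coordinates. The remaining points come from the finite sets $Y_\kappa$, where $\kappa$ has fewer than $m$ parts.

So $\overline Y_\mu$ is a complete intersection with isolated singularities, and $Y_\mu$ is dense in it. The intersection of $Y_\mu$ with a diagonal $y_i=y_j$ is a variety of the same kind with $\ell-1$ parts, hence of dimension $\ell-1-m$. Thus $Y_\mu^\circ$ is dense, non-empty and smooth. If $\ell-m\geq2$, then $\overline Y_\mu$ is normal by Serre's criterion. It is connected, being a complete intersection of positive dimension. Therefore it is irreducible.

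(2) The first sentence has been shown above. For $\ell<m$, the power sums define a finite map $\C^\ell\to\C^m$. Its image is closed and irreducible of dimension $\ell$. Consider a smooth point of the image and a preimage with distinct $y_i$. The tangent space there is spanned by the vectors $(1,2y_i,\ldots,my_i^{m-1})$. Any $\ell+1$ vectors of this form with distinct $y_i$ are independent. So the tangent space determines the set $\{y_i\}$. The numbers $d,\sigma_1,\ldots,\sigma_{\ell-1}$ then determine the multiplicities, and $n_\mu=1$.

(3) A point of $Y_\mu$ is the same as a curve of $B_\p$, of some type $\kappa$, together with a map $\varphi$ as in the statement that assigns a root to each index. Its length is $\prod_j|\varphi^{-1}(j)|!$ by Lemma~\ref{lem:length}. The lengths add up to $m!$, and the points with $\kappa=\mu$ contribute $|\Aut\mu|\,n_\mu$.

(4) A curve is totally degenerate if and only if its type has at most two odd parts. If it has an odd part, the curve is irreducible, and it is ordinary unless some odd part is at least $3$. If all parts are even, the curve has two smooth components, and it is ordinary unless some part is at least $4$. The totally degenerate types that are not ordinary are thus exactly those obtained from $(3,2^{k-2},1)$, respectively $(3,2^{k-2})$, by merging parts. These two partitions have $m-1$ parts. The claim now follows from Proposition~\ref{prop:etale} and the proof of (2).
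\end{proof}

\begin{rk}
The bound $\ell\geq m+2$ for irreducibility is sharp. Take case {\rm (T)} with $k=4$, all $\sigma_j=0$ and $\mu=(2,2,1,1,1)$, so that $\ell=m+1$. Then $Y_\mu$ consists of $24$ lines, while $|\Aut\mu|=12$. So $B_\p(\mu)$ is reducible.
\end{rk}

\subsection{Poles of order 4 and 5}\label{ss:examples}

Let $k=2$. In case (U) the curves of types $(2,1,1)$, $(3,1)$, $(2,2)$ and $(4)$ have the Kodaira types $I_1$, $II$, $I_2$ and $III$. The Hitchin fibers over them have the same types \cite{ISS}. Theorem~\ref{thm:rank2}(3) reads
$$
 n_{I_1}+2n_{II}+2n_{I_2}+3n_{III}=3 .
$$
In the notation of \cite{ISS}, put $a=a_+-a_-$, $b=b_+-b_-$ and $c=c_+-c_-$. Then $4P=(az^2+bz+c)^2+4a\lambda_+z$ up to a constant. One of $II$, $III$ occurs exactly when $P'$ has a multiple root, that is, when $(b^2-4ac)^3=432a^4\lambda_+^2$. One of $I_2$, $III$ occurs exactly when $\lambda_+=0$. These conditions give the four cases of \cite{ISS}. In case (T) we get $n_{I_1}+2n_{II}=2$, and $II$ occurs exactly when the quadratic $P'$ has a double root.

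Let $k=3$, so that $\dim\Mod_\p=4$, and consider case (T). After a translation of $z$, the polynomial $P$ is proportional to $z^5+az^3+bz^2$ plus a free linear polynomial. The curves with a single node form a one-parameter family for all $a,b$. Expanding $(z-t)^4(z+4t)$ and $(z-2t)^3(z+3t)^2$ gives the conditions for the types $(4,1)$ and $(3,2)$. Theorem~\ref{thm:rank2}(3) then gives the numbers of all the other singular fibers, listed in Table~\ref{tab:k3}.

\begin{table}[htb]
\begin{center}
\begin{tabular}{l|ccccc}
 & $2A_1$ & $A_2$ & $A_3$ & $A_2+A_1$ & $A_4$\\
\hline
$a=b=0$ & 0 & 0 & 0 & 0 & 1\\
$2a^3+5b^2=0$, $a\neq0$ & 2 & 1 & 1 & 0 & 0\\
$4a^3+135b^2=0$, $a\neq0$ & 1 & 2 & 0 & 1 & 0\\
otherwise & 3 & 3 & 0 & 0 & 0
\end{tabular}
\end{center}
\caption{Numbers of spectral curves with given singularities, for a twisted pole of order $5$ in rank $2$}
\label{tab:k3}
\end{table}

\end{document}
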